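\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aii}{\mathcal{A}_\infty}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fat}{\mathcal{F}at}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Cyclic tensor products and Kontsevich classes]{Cyclic $A_\infty$ Tensor Products and Kontsevich Classes via Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amorim and Tu proved that cyclic $A_\infty$-algebras have a tensor product, unique up to cyclic quasi-isomorphism, and that Kontsevich classes turn it into the cup product on the moduli space of curves. We give short proofs of both theorems. A single recursion yields existence and uniqueness. The cup product formula, for even and odd inner products at once, holds because a Kontsevich class can be computed from any resolution of the associative operad.
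\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor products}
Let $A$ and $B$ be algebras over Stasheff's operad $\Aii$ \cite{Sta}. Then $A\otimes B$ is an algebra over $\Aii\otimes\Aii$, and it becomes an $A_\infty$-algebra once we choose a diagonal $\Aii\to\Aii\otimes\Aii$. Explicit diagonals were found by Saneblidze and Umble \cite{SU}, Markl and Shnider \cite{MS}, and Loday \cite{Lod}. If $A$ and $B$ are cyclic, one wants the result to be cyclic for the inner product
\begin{equation}\label{pairing}
\langle a_1\otimes b_1,a_2\otimes b_2\rangle=(-1)^{|b_1||a_2|}\langle a_1,a_2\rangle\langle b_1,b_2\rangle .
\end{equation}
For the Saneblidze--Umble diagonal this fails in arity three \cite{TU}. What is needed is a diagonal that commutes with rotations.

\begin{thm}[Amorim--Tu \cite{AT}]\label{main1}
The operad $\Aii$ has a cyclic diagonal, and any two are cyclically homotopic. Hence, for cyclic $A_\infty$-algebras $A$ and $B$, the complex $A\otimes B$ is a cyclic $A_\infty$-algebra with inner product \eqref{pairing}. The structures given by two cyclic diagonals are related by a cyclic $A_\infty$-isomorphism whose linear term is the identity.
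\end{thm}

As in \cite{AT}, the proof rests on the contractibility of the associahedra and on averaging over rotations. We average a contracting homotopy once, at the start. The diagonal and the homotopies then come from the same formula \eqref{recursion}, with no signs to compute and no boundary values to correct.

\subsection{Kontsevich classes}
Let $\mM=\coprod\mM_{g,n}$ be the moduli orbifold of genus $g$ surfaces $\Sigma$ with $n\geq1$ unlabeled punctures, where $2-2g-n<0$. Let $\LL$ be the local system with fiber $\det H^1(\Sigma)$. A finite dimensional cyclic $A_\infty$-algebra $A$ with inner product of parity $\epsilon$ has a Kontsevich class $[c_A]\in H^*(\mM,\LL^{\otimes\epsilon})$, defined by a state sum on ribbon graphs \cite{Kon,Igu}.

\begin{thm}[Amorim--Tu \cite{AT}]\label{main2}
Let $A$ and $B$ be finite dimensional cyclic $A_\infty$-algebras with inner products of parities $\epsilon_1$ and $\epsilon_2$. For every cyclic diagonal,
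\[ [c_{A\otimes B}]=[c_A]\cup[c_B]\quad\text{in } H^*(\mM,\LL^{\otimes(\epsilon_1+\epsilon_2)}). \]
\end{thm}

The proof in \cite{AT}, the only one we know of, constructs a diagonal on the oriented ribbon graph complex and verifies its compatibility with edge contractions sign by sign. It then compares this diagonal with the Alexander--Whitney map through Igusa's equivalence and its inverse. The constructions are repeated for the two twisted cases.

We bypass the graph diagonal by letting the operad vary. The state sum defines a class for an algebra over \emph{any} cyclic resolution of the associative operad, and this class does not change when the algebra is restricted along a map of resolutions. Over the resolution $\Aii\otimes\Aii$, the state sum of $A\otimes B$ is literally the product of the two state sums. Restricting along the diagonal gives the theorem.

The tools are standard. Decorated graphs and their determinant twists are due to Getzler and Kapranov \cite{GK2}. Lazarev and Voronov \cite{LV} treat the decorations as sheaves and note their invariance under quasi-isomorphisms of operads; Costello \cite{Cos} and Giansiracusa \cite{Gia} use them in the derived modular envelope. Lemma~\ref{classes} is the comparison theorem for resolutions, the principle that also underlies the acyclic carriers of \cite{Igu,AT}. Our contribution is to apply it to $\Aii\otimes\Aii$ before passing to the graph complex. No result of \cite{AT} is used.

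\subsection{Contents}
Section~\ref{sec:operad} recalls the facts about operads that we need. Theorem~\ref{main1} is proved in Section~\ref{sec:tensor} and Theorem~\ref{main2} in Section~\ref{sec:cup}.

\subsection{Conventions}\label{conv}
The ground field $K$ has characteristic zero and differentials have degree $-1$. Operads are non-symmetric, with arities $n\geq2$. Tensor factors are rearranged by the Koszul rule, often silently.

An \emph{inner product} of parity $\epsilon$ on a complex $A$ is a nondegenerate, graded symmetric, even chain map $b:A\otimes A\to\ell$, where $\ell=Ku$ is a line of parity $\epsilon$. We write $b(a,a')=\langle a,a'\rangle u$. Thus \eqref{pairing} is the inner product $b_A\otimes b_B$ with values in $\ell_A\otimes\ell_B$.

When both parities are odd, Theorem~\ref{main2} involves a trivialization of $\LL^{\otimes2}$, and its sign matters. We use the one given by the Koszul rule: $\xi\otimes\xi\mapsto(-1)^{k(k-1)/2}$, where $\xi$ is an integral generator and $k=\dim H^1(\Sigma)$.

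\section{The $A_\infty$-operad}\label{sec:operad}

\subsection{Cyclic operads}
A cyclic operad \cite{GK1} is a dg operad $\mO$ with an action of $\ZZ/(n+1)$ on each $\mO(n)$, whose generator $r$ satisfies, for $x\in\mO(n)$,
\[ r(x\circ_iy)=rx\circ_{i+1}y\quad(i<n),\qquad r(x\circ_ny)=(-1)^{|x||y|}\,ry\circ_1rx. \]
Equivalently, one has a complex $\mO(S)$ for each cyclically ordered set $S$ with $|S|\geq3$, and associative compositions along unrooted planar trees. A choice of root in $S$ identifies $\mO(S)$ with $\mO(|S|-1)$. Tensor products of cyclic operads are formed arity by arity.

The associative operad has $\As(n)=K$ and $r=1$. A \emph{resolution of $\As$} is a nonnegatively graded cyclic operad with a quasi-isomorphism of cyclic operads $\pi:\mO\to\As$. By the K\"unneth formula, a tensor product of two resolutions is a resolution.

We use the following classical facts about the operad $\Aii$ of cellular chains on the associahedra \cite{Sta,GK1,MSS}.
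\begin{enumerate}
\item[(A1)] As a graded operad it is free on corollas $c_n$ of arity $n\geq2$ and degree $n-2$, and $\partial c_n=\sum_{i,j}(-1)^{i(j+1)+jn}c_{n-j+1}\circ_ic_j$.
\item[(A2)] It is cyclic, with $rc_n=(-1)^nc_n$.
\item[(A3)] It is a resolution of $\As$, with $\pi(c_2)=1$, since the associahedra are contractible.
\end{enumerate}

\subsection{Cyclic algebras}
A \emph{cyclic $\mO$-algebra} is a complex $A$ with an inner product $b$ and an operad map $\rho:\mO\to\End_A$ such that $b(\rho(rx)\otimes1)=b(1\otimes\rho(x))$ for all $x$. For $\mO=\Aii$ it suffices to check this on generators, where it is the usual condition on $m_n=\rho(c_n)$:
\begin{equation}\label{cyclic}
b(m_n\otimes1)=(-1)^n\,b(1\otimes m_n).
\end{equation}

Cyclicity says that the tensor $\mu(x)=b(\rho(x)\otimes1)$ does not depend on the root. It therefore defines chain maps $\mu:\mO(S)\to\Hom(A^{\otimes S},\ell)$. Suppose that $x\circ y$ is obtained by gluing a leg of $x$ to a leg of $y$, and let $\bar x,\bar y$ be the operations on $A$ obtained by taking these two legs as roots. Then
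\begin{equation}\label{glue}
\mu(x)=b(\bar x\otimes1),\qquad \mu(y)=b(1\otimes\bar y),\qquad \mu(x\circ y)=b(\bar x\otimes\bar y).
\end{equation}
The last identity follows by rooting $x\circ y$ at a leg of $x$: its tensor is then $\mu(x)$ with $\bar y$ substituted in the glued leg.

Let $A$ be a cyclic $\mO$-algebra and $B$ a cyclic $\mO'$-algebra. Tensoring the defining identities shows that $A\otimes B$ is a cyclic $\mO\otimes\mO'$-algebra for the inner product \eqref{pairing}, with $\mu(x\otimes y)=\mu_A(x)\otimes\mu_B(y)$.

\section{Tensor product of cyclic $A_\infty$-algebras}\label{sec:tensor}

Let $\Omega=K[t,dt]$ be the algebra of polynomial forms on the interval, with $|dt|=-1$ and trivial rotation action.

\begin{defn}
A \emph{cyclic diagonal} is a map of cyclic operads $\Delta:\Aii\to\Aii\otimes\Aii$ with $\Delta(c_2)=c_2\otimes c_2$, that is, a map of resolutions of $\As$. A \emph{cyclic homotopy} from $\Delta_0$ to $\Delta_1$ is a map of cyclic operads $\Aii\to\Aii\otimes\Aii\otimes\Omega$ which restricts to $\Delta_i$ at $t=i$, $dt=0$.
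\end{defn}

Restriction along $\Delta$ makes $A\otimes B$ a cyclic $A_\infty$-algebra. Theorem~\ref{main1} thus follows from the two propositions below.

\subsection{Existence and uniqueness of a cyclic diagonal}

\begin{prop}
A cyclic diagonal exists, and any two are cyclically homotopic.
\end{prop}

\begin{proof}
Let $I$ be the kernel of $\pi:\Aii\otimes\Aii\to\As$. Each $I(n)$ is acyclic, so it has an operator $h$ with $\partial h+h\partial=1$. After averaging over $\ZZ/(n+1)$, we may assume that $h$ commutes with $r$. Let $R$ be $K$ or $\Omega$. Then $h\otimes1$, again written $h$, contracts $I(n)\otimes R$ for the total differential $D$.

Take any elements $x_n\in I(n)\otimes R$ of degree $n-2$ with $rx_n=(-1)^nx_n$, for $n\geq3$. Define a map of graded operads $f:\Aii\to\Aii\otimes\Aii\otimes R$ by
\begin{equation}\label{recursion}
f(c_2)=c_2\otimes c_2,\qquad f(c_n)=x_n+h\big(f(\partial c_n)-Dx_n\big).
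\end{equation}
Suppose inductively that $f$ commutes with the differentials, with $r$ and with $\pi$ on the suboperad generated by $c_2,\dots,c_{n-1}$. This suboperad contains $\partial c_n$. Hence $y=f(\partial c_n)-Dx_n$ is a cycle in $I(n)\otimes R$ with $ry=(-1)^ny$. So $f(c_n)$ is defined, and
\[ Df(c_n)=Dx_n+y=f(\partial c_n),\qquad rf(c_n)=(-1)^nf(c_n),\qquad \pi f(c_n)=0. \]
By induction, $f$ is a map of cyclic dg operads.

For existence, take $R=K$ and $x_n=0$. For uniqueness, take $R=\Omega$ and
\[ x_n=(1-t)\Delta_0(c_n)+t\Delta_1(c_n). \]
If $f$ restricts to $\Delta_i$ at $t=i$ on the earlier generators, then $y$ restricts to $\Delta_i(\partial c_n)-\partial\Delta_i(c_n)=0$. So $f(c_n)$ restricts to $\Delta_i(c_n)$, and $f$ is the required homotopy.
\end{proof}

\subsection{From homotopies to isomorphisms}
The next argument is Fukaya's integration of a pseudo-isotopy \cite{Fuk}, written for polynomial families.

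\begin{prop}
A cyclic homotopy from $\Delta_0$ to $\Delta_1$ induces a cyclic $A_\infty$-isomorphism, with linear term the identity, between the two structures on $W=A\otimes B$.
\end{prop}

\begin{proof}
Let $T=\bigoplus_{n\geq1}(sW)^{\otimes n}$ be the bar coalgebra. Let $\beta$ be the map on $T$ given by the shifted inner product on words of length two and by zero on all other words. A coderivation $X$ has components satisfying \eqref{cyclic} exactly when $\beta X=0$. An $A_\infty$-morphism $F$ is, by definition, cyclic when $\beta F=\beta$; see \cite{Kaj}.

The homotopy gives a map $\Aii\to\End_W\otimes\Omega$. It is encoded by coderivations $Q_t$ and $X_t$ of $T$, polynomial in $t$ on each word, with $(dt\,\partial_t+Q_t-dt\,X_t)^2=0$. Here $Q_0$ and $Q_1$ are the two $A_\infty$-structures. The coefficient of $dt$ and cyclicity give
\[ \dot Q_t=X_tQ_t-Q_tX_t,\qquad \beta X_t=0. \]
The components of $X_t$ have arity at least two, so $X_t$ lowers word length. Repeated integration therefore gives a unique solution of $\dot F_t=X_tF_t$, $F_0=1$, polynomial on each word. Its linear term is the identity.

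If $\nabla$ is the coproduct, both $\nabla F_t$ and $(F_t\otimes F_t)\nabla$ solve $\dot Y=(X_t\otimes1+1\otimes X_t)Y$ with initial value $\nabla$. So $F_t$ is a coalgebra automorphism. Both $Q_tF_t$ and $F_tQ_0$ solve $\dot Y=X_tY$ with initial value $Q_0$, so they are equal. Finally $\beta\dot F_t=\beta X_tF_t=0$, so $\beta F_t=\beta$. The isomorphism is $F_1$.
\end{proof}

\section{Tensor products and cup products}\label{sec:cup}

\subsection{Classes defined by resolutions}
Let $\Fat$ be the category of finite connected ribbon graphs with all valences at least three. Its morphisms are composites of isomorphisms and contractions of non-loop edges. The ribbon graph theorem states that $|\Fat|$ is homotopy equivalent to the disjoint union of the classifying spaces of the mapping class groups of the surfaces in $\mM$ \cite[Section 1.1]{Igu}. Thus $H^*(\mM,L)=H^*(|\Fat|,L)$ for any local system $L$ of $K$-vector spaces, and $\LL(\Gamma)=\det H^1(\Gamma)$.

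We work in the abelian category of functors from $\Fat$ to vector spaces. A \emph{resolution of $K$} is a nonnegatively graded complex $P$ of functors with a quasi-isomorphism to the constant functor $K$. Maps of resolutions commute with the maps to $K$.

Let $\mN(\Gamma)$ be the chain complex of the nerve of $\Fat/\Gamma$. This category has a final object, so $\mN$ is a resolution of $K$. It is projective, because $\mN_p$ is the sum of the representable functors $K[\Hom(\Gamma_p,-)]$ over all strings $\Gamma_0\to\dots\to\Gamma_p$. By Yoneda's lemma, $\Hom(\mN,L)$ is the simplicial cochain complex of $|\Fat|$ with coefficients in $L$. Its cup product is induced by the Alexander--Whitney map $AW:\mN\to\mN\otimes\mN$, which is a map of resolutions.

By the comparison theorem \cite[Theorem 2.2.6]{Wei}, each resolution $P$ receives a map of resolutions $\phi_P:\mN\to P$, unique up to homotopy. So a \emph{cocycle}, meaning a natural map $z:P\to L$ with $z\partial=0$, has a well-defined class
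\[ [z]:=[z\phi_P]\in H^*(\mM,L). \]
We allow $z$ to have components in several degrees.

\begin{lem}\label{classes}
Let $z:P\to L$ and $z':P'\to L'$ be cocycles.
\begin{enumerate}
\item[(a)] If $f:P''\to P$ is a map of resolutions, then $[zf]=[z]$.
\item[(b)] The cocycle $z\otimes z':x\otimes y\mapsto z(x)\otimes z'(y)$ on $P\otimes P'$ has class $[z]\cup[z']$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $\phi_P=f\phi_{P''}$. For (b), take $\phi_{P\otimes P'}=(\phi_P\otimes\phi_{P'})\circ AW$.
\end{proof}

Let $V$, $E$ and $H$ be the sets of vertices, edges and half-edges of $\Gamma$, and $H_v$ the cyclically ordered set of half-edges at $v$. For a resolution $\mO$ of $\As$, put
\[ \mO(\Gamma)=\bigotimes_{v\in V}\mO(H_v). \]
Composition along contracted edges makes this a functor on $\Fat$. By the K\"unneth formula it is a resolution of $\As(\Gamma)=K$. The construction is functorial in $\mO$, and $(\mO\otimes\mO')(\Gamma)=\mO(\Gamma)\otimes\mO'(\Gamma)$.

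\subsection{Kontsevich classes}
Let $A$ be a finite dimensional cyclic $\mO$-algebra with inner product $b:A\otimes A\to\ell$ of parity $\epsilon$. By nondegeneracy there is a unique map $\gamma:\ell\to A\otimes A$, the inverse form, such that
\begin{equation}\label{inverse}
(b\otimes b)(1\otimes\gamma\otimes1)=1_\ell\otimes b\quad\text{as maps } A\otimes\ell\otimes A\to\ell\otimes\ell.
\end{equation}
By uniqueness, $\gamma$ is an even chain map. Reversing the order of the inputs in \eqref{inverse} fixes the right side. On the left it swaps the two outputs of $\gamma$ and the two copies of $\ell$. Hence swapping the outputs of $\gamma$ multiplies it by $(-1)^\epsilon$.

The following notation keeps track of the copies of $\ell$; it can be ignored when $\epsilon=0$. For a free abelian group $M$ of rank $k$, put $\ell^M=\ell^{\otimes k}\otimes(\Lambda^kM)^{\otimes\epsilon}$, with $\Lambda^kM$ regarded as even. An ordered basis of $M$ identifies $\ell^M$ with $\ell^{\otimes k}$. A change of basis acts by $\det^\epsilon$; in particular, permuting the basis permutes the tensor factors. Define the local system
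\[ L_\ell(\Gamma)=\Hom(\ell^{H_1(\Gamma,\ZZ)},\ell). \]
The generator $u$ of $\ell$ identifies $L_\ell$ with $\LL^{\otimes\epsilon}$.

Let $\partial:C_1\to C_0$ be the integral cellular complex of $\Gamma$, with $\partial e=v-w$ for an edge from $v$ to $w$, and let $J=\partial C_1$. Splittings $C_1=J\oplus H_1$ and $C_0=J\oplus\ZZ$ give an isomorphism
\begin{equation}\label{det}
L_\ell(\Gamma)\cong\Hom(\ell^{C_1},\ell^{C_0}),\qquad g\mapsto1_{\ell^J}\otimes g.
\end{equation}
It does not depend on the splittings, since changes of splitting have determinant one.

Order the vertices of $\Gamma$, and order and direct its edges. The \emph{state sum} of $x=\bigotimes_vx_v\in\mO(\Gamma)$ is the composite
\[ z_A(x):\ \ell^{C_1}=\ell^{\otimes E}\xrightarrow{\ \gamma^{\otimes E}\ }A^{\otimes H}=\bigotimes_vA^{\otimes H_v}\xrightarrow{\ \bigotimes_v\mu(x_v)\ }\ell^{\otimes V}=\ell^{C_0}, \]
regarded through \eqref{det} as an element of $L_\ell(\Gamma)$.

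\begin{lem}\label{statesum}
The state sum is a cocycle $z_A:\mO(-)\to L_\ell$.
\end{lem}

\begin{proof}
Changing the orderings only permutes tensor factors. Reversing an edge multiplies both $\gamma$ and the identification $\ell^{C_1}=\ell^{\otimes E}$ by $(-1)^\epsilon$. So $z_A$ is well defined and natural for isomorphisms. It vanishes on boundaries because $\gamma$ and $\mu$ are chain maps.

It remains to contract an edge $e$ from $v$ to $w\neq v$. Put $e$ first among the edges and $v,w$ first among the vertices. By \eqref{glue} and \eqref{inverse}, inserting $\gamma$ between $\mu(x_v)$ and $\mu(x_w)$ gives
\[ (b\otimes b)(1\otimes\gamma\otimes1)(\bar x_v\otimes1_\ell\otimes\bar x_w)=1_\ell\otimes\mu(x_v\circ x_w). \]
So the composite for $\Gamma$ is $1_\ell$ tensored with the composite for $\Gamma/e$. The same relation holds between the isomorphisms \eqref{det} for $\Gamma$ and $\Gamma/e$. Indeed, choose a basis of $J$ that starts with $\partial e$, lift $\partial e$ to $e$, and note that replacing $v$ by $\partial e=v-w$ in the basis of $C_0$ has determinant one. Hence the two state sums agree in $L_\ell(\Gamma)=L_\ell(\Gamma/e)$.
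\end{proof}

\begin{defn}
The \emph{Kontsevich class} of $A$ is $[c_A]:=[z_A]\in H^*(\mM,\LL^{\otimes\epsilon})$.
\end{defn}

\begin{rmk}
For $\mO=\Aii$ this is the usual class. To see this, put $P=\Aii(-)$ and $|\Gamma|=\sum_v(|H_v|-3)$. The complex $P(\Gamma)$ has top degree $|\Gamma|$, where it is the line $o(\Gamma)$ spanned by a product of corollas. By (A2), $o(\Gamma)$ is isomorphic, as a representation of $\Aut\Gamma$, to the usual orientation line $\det(V\sqcup H)$. By (A1),
\[ P_p=\bigoplus_{[\Gamma]:\,|\Gamma|=p}K[\Hom(\Gamma,-)]\otimes_{\Aut\Gamma}o(\Gamma). \]
So $P$ is projective and $\phi_P$ is a homotopy equivalence. A natural map $P\to L$ is a function on oriented ribbon graphs, and the differential expands vertices. That is, $\Hom(P,L)$ is the ribbon graph cochain complex. The value of $z_A$ on $o(\Gamma)$ is the contraction of the tensors $\langle m_n(\dots),-\rangle$ along the edges of $\Gamma$, which is Kontsevich's cocycle.

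In \cite{Igu,AT} graph cochains are identified with classes on $\mM$ through Igusa's forest carrier $F$, a resolution of the same form with explicit orientation conventions. The comparison maps between $F$ and $P$ are mutually inverse isomorphisms, because a homotopy would send the generator at $\Gamma$ to degree $|\Gamma|+1$, where $F(\Gamma)$ and $P(\Gamma)$ vanish. By Lemma~\ref{classes}(a) the two descriptions give the same class. In the odd case one may also change the identification $L_\ell\cong\LL$ by a sign on each component of $\mM$. Such a sign occurs an even number of times in Theorem~\ref{main2}.
\end{rmk}

\subsection{Proof of Theorem~\ref{main2}}
Let $\ell$ and $\ell'$ be the lines of $A$ and $B$. Shuffling factors gives $(\ell\otimes\ell')^M=\ell^M\otimes\ell'^M$. The tensor product of maps then gives an isomorphism $L_\ell\otimes L_{\ell'}\cong L_{\ell\otimes\ell'}$, compatible with \eqref{det}. It involves no sign unless both lines are odd. In that case, with $k=\dim H^1(\Gamma)$, the shuffle contributes $(-1)^{k(k-1)/2}$, and moving a map of parity $k+1$ past $\ell^{\otimes k}$ contributes $(-1)^{k(k+1)}=1$. So this is the identification of Section~\ref{conv}.

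Regard $A\otimes B$ first as a cyclic algebra over $\Aii\otimes\Aii$. Its vertex tensors are $\mu_A(x)\otimes\mu_B(y)$. Its inverse form is $\gamma_A\otimes\gamma_B$, since this map satisfies \eqref{inverse}. Its state sum is therefore $z_A\otimes z_B$.

The $A_\infty$-structure on $A\otimes B$ is the restriction of this one along $\Delta$, so its state sum is $(z_A\otimes z_B)\circ\Delta$. Here $\Delta$ is applied at every vertex, and is a map of resolutions $\Aii(-)\to\Aii(-)\otimes\Aii(-)$. The two parts of Lemma~\ref{classes} give
\[ [c_{A\otimes B}]=[(z_A\otimes z_B)\circ\Delta]=[z_A\otimes z_B]=[c_A]\cup[c_B]. \]
This proves Theorem~\ref{main2} for all parities.\qed

\end{document}
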